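\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\ty}{\widetilde{y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\textit{Proof:} }
\newcommand{\epf}{\hfill $\Box$ \par\medskip}

\begin{document}

\title{\textbf{The homotopy type of the general linear group
and derived Morita theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the isomorphism problem for stable general linear groups over ring
spectra and dg-categories. The main theorem says that the bare homotopy type
$BGL(R)$ determines a connective ring spectrum $R$ up to Morita equivalence
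and passage to the opposite of a direct factor. No compatibility with block
sums, with ranks, or with an algebraic structure is assumed. The theorem holds
for every additive $\infty$-category in which idempotents split, and it only
uses the acyclic fiber of the plus construction. For dg-categories over $\Q$
it yields a single homotopy type which classifies them up to derived Morita
equivalence and opposites. We also show that stabilization is needed, contrary
to what happens for ordinary rings: for every $n$ there are two dg-algebras
whose spaces $BGL_{m}$ are equivalent exactly when $m\leq n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that two associative rings $A$ and $B$ have isomorphic groups
$GL_{n}(A)$ and $GL_{n}(B)$, for some $n\geq 4$. A classical theorem
\cite{gm,ze,go} asserts that $A$ then splits as $A_{1}\times A_{2}$, in such a
way that $B$ is Morita equivalent to $A_{1}\times A_{2}^{op}$. The opposite
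ring has to appear because of the transpose inverse. Apart from this, a group
of invertible matrices remembers the whole category of modules.

For a dg-algebra or a ring spectrum $A$, the group $GL_{n}(A)$ is replaced by
a homotopy type $BGL_{n}(A)$, the classifying space of the self-equivalences
of $A^{n}$. These spaces are basic objects of derived Morita theory. By
\cite[Thm. 4.2]{to} they are connected components of the mapping space from
the unit dg-category to the dg-category of perfect $A$-modules. They carry no
visible addition, and they involve no morphisms other than equivalences. The
question studied here is whether Morita theory can nevertheless be read off
from them. We will see that the answer is negative for each finite $n$, and
positive for $n=\infty$.

\begin{center} \textit{The general linear group of a category} \end{center}

Let $C$ be a small additive $\infty$-category in which idempotents split. The
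two examples to keep in mind are the finitely generated projective modules
over a connective ring spectrum $R$, and the perfect modules over a
dg-category $T$. Adding direct summands gives maps
$BAut(x)\rightarrow BAut(x\oplus z)$. The colimit over larger and larger
objects is a connected space $BGL(C)$, defined precisely in \S 2 in terms of a
\emph{stable family} of objects. In the first example one gets the usual space
$BGL(R)$. In the second we write $BGL(T)$.

The commutator subgroup of $\pi_{1}BGL(C)$ is perfect, so there is a fibration
sequence
$$Y(C)\longrightarrow BGL(C)\longrightarrow BGL(C)^{+}$$
whose fiber has the homology of a point. Algebraic $K$-theory keeps the base
of this fibration and discards the fiber.

\begin{center} \textit{Statement of the results} \end{center}

Our main theorem is that the discarded fiber contains the whole category.

\begin{thm}\label{ti1}{(See Thm. \ref{tmain})}
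Let $C$ and $D$ be two small additive $\infty$-categories in which idempotents
split. The following conditions are equivalent.
\begin{enumerate}
\item The spaces $BGL(C)$ and $BGL(D)$ are homotopy equivalent.
\item The acyclic spaces $Y(C)$ and $Y(D)$ are homotopy equivalent.
\item There is a decomposition $C\simeq C_{1}\times C_{2}$ and an equivalence
$D\simeq C_{1}\times C_{2}^{op}$.
\end{enumerate}
\end{thm}

There is no finiteness hypothesis, and no prime is inverted. The difficulty is
that the equivalence in $(1)$ or $(2)$ is arbitrary. It is not assumed to
respect block sums, nor to match an object of $C$ with an object of $D$.

The proof has three steps. We first show that disjointness of supports can be
detected inside the abstract group of elementary matrices, by means of the
normal subgroups of its centralizers (Prop. \ref{pfar}). This forces every
isomorphism of elementary groups to be linear (Thm. \ref{tgroup}). Next we
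compute the homology of $Y(C)$ with coefficients in a product of two standard
representations (Thm. \ref{thom}). Finally, we take the homology of
$Y(C)\simeq Y(D)$ with coefficients in a standard representation of $C$
tensored with one of $D$. This is a bimodule, and the first two steps show
that it is invertible.

Our second result is that the classical theorem has no analogue in any finite
rank.

\begin{thm}\label{ti2}{(See Thm. \ref{tfinite})}
For every $n\geq 1$ there are connective dg-algebras $R$ and $S$ over $\Q$,
with finite dimensional homology and $H_{0}=\Q$, such that
$BGL_{m}(R)\simeq BGL_{m}(S)$ if and only if $m\leq n$. The algebra $R$ is
Morita equivalent neither to $S$ nor to $S^{op}$.
\end{thm}

\begin{center} \textit{Three applications} \end{center}

\begin{cor}{(See Cor. \ref{cring})}
Two connective ring spectra $R$ and $S$ satisfy $BGL(R)\simeq BGL(S)$ if and
only if $R\simeq R_{1}\times R_{2}$, with $S$ Morita equivalent to
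$R_{1}\times R_{2}^{op}$.
\end{cor}

\begin{cor}{(See Cor. \ref{cdg})}
Let $T$ and $T'$ be small dg-categories over $\Q$, and assume that the
dg-category of perfect $T$-modules is not a non-trivial product. Then
$BGL(T)\simeq BGL(T')$ if and only if $T'$ is derived Morita equivalent to $T$
or to $T^{op}$.
\end{cor}

\begin{cor}{(See Cor. \ref{csch})}
Two smooth and proper schemes over $\Q$ are Fourier--Mukai partners if and
only if the spaces $BGL$ of their dg-categories of perfect complexes are
homotopy equivalent.
\end{cor}

\begin{center} \textit{Related works} \end{center}

The isomorphisms of $GL_{n}$ over associative rings were determined by
Golubchik--Mikhalev \cite{gm} and Zelmanov \cite{ze} when $2$ is invertible,
and by Golubchik \cite{go} in general. Stable linear groups over rings
containing $1/2$ were treated by Atkarskaya \cite{at}. These are the closest
predecessors of theorem \ref{tgroup}. We do not use them, because we need
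arbitrary additive categories. The commutator calculation of lemma
\ref{llevel} is the one used by Bass \cite{ba} to describe the normal
subgroups of the stable linear group.

The computation of \S 4 is not new in substance. It is a form of the theorem
of Dundas and McCarthy comparing stable $K$-theory with topological Hochschild
homology \cite{dm,dgm}, together with a vanishing statement of the kind found
in \cite{dj2}. We prove the precise form that we need by the cancellation
method of Scorichenko, as presented by Djament \cite{dj1,dj2}. What is added
here is the group-theoretic description of disjoint supports, the construction
of an invertible bimodule from a bare homotopy equivalence, and the examples
in finite rank.

Theorem \ref{ti1} can be compared with the situation for triangulated
categories, which was one of the motivations for \cite{to}. The triangulated
category keeps all morphisms and forgets the higher homotopies, and it does
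not determine the dg-category, even over a field \cite{rv,rsv}. The space
$BGL(T)$ makes the opposite choice.

The scope of these results is limited in two ways. Over a base ring other than
$\Q$ we recover the stable $\infty$-category of perfect modules, but in
general not its linear structure, and the examples of \cite{ds} show that
these are different things. Moreover, this is a rigidity theorem within Morita
theory. It gives no information on the plus construction, and it makes no
progress on the open conjectures about the $K$-theory of smooth and proper
dg-categories, such as the lattice conjecture of \cite{bl}.

\bigskip

\textbf{Conventions:} We use $\infty$-categories as in \cite{lu}, and all
limits and colimits are homotopy limits and colimits. We write $[C]$ for the
homotopy category of $C$ and $C^{\simeq}$ for its space of objects. From now
on \emph{additive category} means a small additive $\infty$-category $C$ such
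that idempotents split in $[C]$. Its mapping spaces are the infinite loop
spaces of connective spectra $C(x,y)$ \cite{ggn}. The additive functors
$P : C\rightarrow Sp$ form a stable $\infty$-category, generated under
colimits and shifts by the functors $C(x,-)$, and the spectrum of maps from
$C(x,-)$ to $P$ is $P(x)$.

A \emph{local system} on a space $X$ is a functor $M : X\rightarrow Sp$. Its
colimit is denoted by $H(X;M)$, and the homotopy groups of this spectrum by
$H_{*}(X;M)$. The smash product is written $\otimes$. Gradings are
homological, and $[g,h]=ghg^{-1}h^{-1}$.

\section{The space $BGL$}

Let $C$ be an additive category. For $x\in C$ let $X_{x}\simeq BAut(x)$ be the
component of $x$ in $C^{\simeq}$. Direct sum with $z$ is a map
$X_{x}\rightarrow X_{x\oplus z}$, whose homotopy class only depends on the
isomorphism class of $z$.

\begin{df}\label{dfam}
A \emph{stable family} in $C$ is a family of objects $(x_{i})_{i\in I}$ with
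the following properties.
\begin{enumerate}
\item Every member of the family occurs for infinitely many indices.
\item Every object of $C$ is a summand of $x_{F}:=\oplus_{i\in F}x_{i}$ for
some finite $F\subset I$.
\end{enumerate}
We set $X_{F}:=X_{x_{F}}$ and $BGL(C):=colim_{F}X_{F}$, the transition map for
$F\subset F'$ being direct sum with $x_{F'-F}$.
\end{df}

When no family is specified we use the \emph{universal} one, in which a
representative of each isomorphism class is repeated countably many times.

\begin{lem}\label{lfam}
\begin{enumerate}
\item If $x\oplus z\simeq x_{F}$ and $x\oplus z'\simeq x_{F'}$, there is a
finite $F''\supset F\cup F'$ with
$z\oplus x_{F''-F}\simeq z'\oplus x_{F''-F'}$.
\item Two countable stable families define the same homotopy type.
\item If $C\simeq C_{1}\times C_{2}$ and $D\simeq C_{1}\times C_{2}^{op}$,
then $BGL(C)\simeq BGL(D)$, provided that the two families are both universal
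or both countable.
\end{enumerate}
\end{lem}

\pf $(1)$ After enlarging $F$ and $F'$ we have $F=F'$. Choose $F_{1}$ disjoint
from $F$ with $x_{F_{1}}\simeq x_{F}$. Both $z\oplus x_{F_{1}}$ and
$z'\oplus x_{F_{1}}$ are then equivalent to $z\oplus x\oplus z'$.

$(2)$ Let $(x_{i})$ and $(y_{j})$ be the two families. Applying $(1)$
alternately to each of them, one constructs exhausting sequences of finite
sets $F_{n}$ and $G_{n}$, and objects $u_{n}$ and $v_{n}$, with
$$x_{F_{n}}\oplus u_{n}\simeq y_{G_{n}},\qquad
u_{n}\oplus v_{n}\simeq x_{F_{n+1}-F_{n}},\qquad
v_{n}\oplus u_{n+1}\simeq y_{G_{n+1}-G_{n}}.$$
The two telescopes are thus interleaved up to homotopy.

$(3)$ Inverting the equivalences of $C_{2}$ gives a symmetric monoidal
equivalence $C^{\simeq}\simeq D^{\simeq}$. Definition \ref{dfam} only depends
on this structure. \epf

We now fix an arbitrary stable family and write $X=BGL(C)$.

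\bigskip

Let $M(C):=\oplus_{i,j}[C](x_{j},x_{i})$ be the non-unital ring of matrices
with finitely many non-zero entries. For $a : x_{j}\rightarrow x_{i}$ we
denote by $a_{ij}$ the matrix whose only entry is $a$, in position $(i,j)$,
and we set $\ep_{i}:=1_{ii}$. The group $G:=\pi_{1}X$ consists of the
invertible matrices $1+m$ with $m\in M(C)$. Such a matrix is \emph{supported
in $F$} if the non-zero entries of $m$ lie in $F\times F$.

The elementary matrices $e_{ij}(a):=1+a_{ij}$, for $i\neq j$, generate a
subgroup $E=E(C)$ of $G$. Those with $i,j\in J$ generate a subgroup $E_{J}$.
The matrices $e_{ij}(a)$ and $e_{kl}(b)$ commute when $j\neq k$ and $i\neq l$,
and for distinct $i,j,k$ one has
\begin{equation}\label{est}
[e_{ij}(a),e_{jk}(b)]=e_{ik}(ab).
\end{equation}
By a \emph{fresh} index we mean one which is different from all the indices in
use. Condition $(1)$ of definition \ref{dfam} allows us to prescribe the
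corresponding member of the family.

It follows as usual that $E$ is perfect, and that $E=[G,G]$ by the Whitehead
lemma. If $x_{i}=x_{j}$, the element $e_{ij}(1)e_{ji}(-1)e_{ij}(1)$ of $E$ is
a signed permutation matrix exchanging $i$ and $j$. Thus any finite support
can be moved to fresh indices by conjugation in $E$. In particular the center
of $E$ is trivial.

Let $X'\rightarrow X$ be the covering with fundamental group $E$. Its plus
construction $(X')^{+}$ is simply connected. The fiber $Y=Y(C)$ of
$X'\rightarrow (X')^{+}$ is acyclic, and is also the fiber of
$X\rightarrow X^{+}$. It only depends on the homotopy type of $X$. The group
$\pi_{1}Y$ is a central extension of $E$, and therefore
\begin{equation}\label{ecenter}
E\simeq \pi_{1}Y/Z(\pi_{1}Y).
\end{equation}

\bigskip

We next define the standard representations. Consider the space of triples
made of two additive functors $b\mapsto V_{b}$ and $a\mapsto V^{a}$ from $C$
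to spectra, the first contravariant and the second covariant, and of a natural
pairing $V^{a}\otimes V_{b}\rightarrow C(b,a)$. Any family of such triples has
an orthogonal sum. An object $x$ defines the triple $\tau(x)$ given by
$C(b,x)$, $C(x,a)$ and composition, and $\tau$ is symmetric monoidal.

The maps $x\mapsto \tau(x)\oplus\bigoplus_{i\notin F}\tau(x_{i})$ on the
spaces $X_{F}$ are therefore compatible. They define local systems $V_{b}$ and
$V^{a}$ on $X$, with a pairing into the constant system $C(b,a)$. By
construction, $V_{b}$ and $V^{a}$ are the colimits over $F$ of the systems
$x\mapsto C(b,x)$ and $x\mapsto C(x,a)$ on $X_{F}$.

As a homotopy equivalence may exchange $V_{b}$ and $V^{a}$, we will treat them
together. Set
$$\tC:=C\times C^{op},\qquad \tx_{i}:=(x_{i},x_{i}).$$
This is a stable family in $\tC$, and $M(\tC)=M(C)\times M(C)^{op}$. The
exchange of the two factors is an anti-involution $*$ of this ring. The
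formula
$$\rho(g):=1+(g-1,\,g^{-1}-1)$$
defines a homomorphism from $G$ to the invertible elements of $1+M(\tC)$, and
$\rho(g)^{*}=\rho(g^{-1})$. For $a=(a_{1},a_{2})\in \tC$ we set
$$W_{a}:=V_{a_{1}}\oplus V^{a_{2}},\qquad W^{a}:=V^{a_{1}}\oplus V_{a_{2}}.$$
There is a pairing
$$W^{a}\otimes W_{b}\longrightarrow
\tC(b,a)=C(b_{1},a_{1})\oplus C(a_{2},b_{2}),$$
which is the previous one on $V^{a_{1}}\otimes V_{b_{1}}$ and
$V_{a_{2}}\otimes V^{b_{2}}$, and is zero on the two other summands. At the
base point, $W_{b}$ is $\oplus_{i}\tC(b,\tx_{i})$ and $W^{a}$ is
$\oplus_{i}\tC(\tx_{i},a)$. Their homotopy groups are respectively left and
right $M(\tC)$-modules. An element $g\in G$ acts on the first by $\rho(g)$ and
on the second by $\rho(g)^{-1}$.

\section{Isomorphisms of elementary groups}

This section only involves the ordinary category $[C]$.

\begin{lem}\label{llevel}
Let $F\subset I$ be finite, and let $N\subset E$ be a subgroup normalized by
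$E_{I-F}$. There is a two-sided ideal $\mathfrak{a}\subset M(C)$ such that,
for $i,j\notin F$,
\begin{enumerate}
\item if $i\neq j$ and $a_{ij}\in \mathfrak{a}$, then $e_{ij}(a)\in N$;
\item if $h\in N$, then $\ep_{i}(h-1)\ep_{j}\in \mathfrak{a}$.
\end{enumerate}
\end{lem}

\pf Call a morphism $a$ between two members of the family \emph{admissible} if
$e_{ij}(a)\in N$ for some distinct indices $i,j\notin F$ carrying its target
and its source. By (\ref{est}), applied through fresh indices, this then holds
for all such pairs $(i,j)$. The same relation shows that the admissible
morphisms form an ideal. We let $\mathfrak{a}$ consist of the matrices with
admissible entries, so that $(1)$ holds.

Let $h=1+m\in N$, let $i,j\notin F$, and let $c$ be the $(i,j)$ entry of $m$.
Choose fresh indices $k$ and $l$, outside $F$ and the support of $h$, with
$x_{k}=x_{i}$ and $x_{l}=x_{j}$. Matrix multiplication gives
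$$[h,e_{jl}(1)]=1+m\,1_{jl},\qquad [e_{ki}(1),1+m\,1_{jl}]=e_{kl}(c).$$
Both elements lie in $N$, so $c$ is admissible. \epf

\begin{df}
A subgroup $N$ of a group $E$ is \emph{large} if, for all
$t_{1},\dots,t_{r}\in E$, the intersection of the subgroups
$t_{s}Nt_{s}^{-1}$ generates $E$ as a normal subgroup.
\end{df}

This notion refers to the group structure alone. The next proposition is the
step which recovers block sums.

\begin{prop}\label{pfar}
Let $g\in E(C)$ be supported in the finite set $F$. The centralizer $Z(g)$ of
$g$ in $E(C)$ has a smallest normal subgroup $N(g)$ which is large in $E(C)$.
It contains $E_{I-F}$, and every $h\in N(g)$ satisfies
$$(g-1)(h-1)=(h-1)(g-1)=0.$$
\end{prop}

\pf Define $N(g)$ as the normal closure of $E_{I-F}$ in $Z(g)$. If
$F'\supset F$ is finite and supports $t_{1},\dots,t_{r}$, every
$t_{s}N(g)t_{s}^{-1}$ contains $E_{I-F'}$. Each elementary matrix is conjugate
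to an element of this last group. Hence $N(g)$ is large.

Let $N$ be any large subgroup which is normal in $Z(g)$. It is normalized by
$E_{I-F}$, so lemma \ref{llevel} provides an ideal $\mathfrak{a}$. Choose
signed permutation matrices $t_{1},t_{2},t_{3}\in E$ moving $F$ to three
pairwise disjoint sets $F_{1},F_{2},F_{3}$. If $h\in t_{s}Nt_{s}^{-1}$, then
$\ep_{i}(h-1)\ep_{j}\in \mathfrak{a}$ for all $i,j\notin F_{s}$. A pair of
indices cannot meet all three sets $F_{s}$. The intersection of the three
conjugates is therefore contained in the normal subgroup
$E\cap(1+\mathfrak{a})$.

Since $N$ is large, we get $E\subset 1+\mathfrak{a}$. By lemma \ref{llevel}
$(1)$, $N$ contains $E_{I-F}$, and thus $N(g)$.

Finally, the elements $h\in Z(g)$ with $(g-1)h=g-1$ form a normal subgroup of
$Z(g)$. It contains $E_{I-F}$, hence $N(g)$. \epf

The relations just obtained are enough to make a representation linear.

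\begin{lem}\label{llin}
The ring $M(\tC)$ is generated by the elements $\rho(g)-1$, $g\in E$. Let
$\Lambda$ be a unital ring and $\psi : E\rightarrow \Lambda^{\times}$ a
homomorphism, and set $u_{ij}(a):=\psi(e_{ij}(a))-1$. Assume that
$u_{ij}(a)u_{kl}(b)=0$ whenever $i,j,k,l$ are distinct. Then there is a
morphism of non-unital rings $\Theta : M(\tC)\rightarrow \Lambda$ such that
$$\Theta(\rho(g)-1)=\psi(g)-1 \qquad \forall\, g\in E.$$
\end{lem}

\pf One has $\rho(e_{ij}(a))-1=(a_{ij},-a_{ij})$, and for distinct $i,j,k$
$$(a_{ij},-a_{ij})(b_{jk},-b_{jk})=((ab)_{ik},0).$$
The subring in question thus contains all $(c_{ik},0)$ and $(0,c_{ik})$ with
$i\neq k$. Diagonal entries are products of these, which proves the first
assertion.

We begin the construction of $\Theta$ by showing that
\begin{equation}\label{ezero}
u_{ij}(a)u_{kl}(b)=0 \qquad \textrm{if } j\neq k \textrm{ and } i\neq l.
\end{equation}
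Let $H$ be the group of those $g\in E$ with $\psi(g)u_{kl}(b)=u_{kl}(b)$. It
contains $E_{I-\{k,l\}}$, and it is normalized by the centralizer $Z$ of
$e_{kl}(b)$. Let $m$ be fresh.
\begin{itemize}
\item For $j\neq k,l$, the element $e_{kj}(a)=[e_{km}(a),e_{mj}(1)]$ lies in
$[Z,H]\subset H$.
\item For $i\neq k,l$, the element $e_{il}(a)=[e_{im}(1),e_{ml}(a)]$ lies in
$[H,Z]\subset H$.
\item By these two cases, $e_{kl}(a)=[e_{km}(a),e_{ml}(1)]$ lies in $H$.
\end{itemize}
This proves (\ref{ezero}). In particular $u_{ij}(a)$ has square zero and is
additive in $a$. Expanding the image under $\psi$ of the identity
$e_{ij}(a)e_{jk}(b)=e_{ik}(ab)e_{jk}(b)e_{ij}(a)$, we get for distinct $i,j,k$
\begin{equation}\label{ecomm}
u_{ik}(ab)=u_{ij}(a)u_{jk}(b)-u_{jk}(b)u_{ij}(a).
\end{equation}
For distinct $i,j,l,k$, the relations (\ref{ezero}) and (\ref{ecomm}) give
\begin{equation}\label{etriple}
u_{ij}(a)u_{jk}(bc)=u_{ij}(a)u_{jl}(b)u_{lk}(c)=u_{il}(ab)u_{lk}(c).
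\end{equation}
Taking $l$ fresh and $c=1$, we see that for $i\neq k$ the element
$$P_{ik}(ab):=u_{ij}(a)u_{jk}(b)$$
only depends on $i$, $k$ and the composite $ab$. It is additive in this
composite.

With $m$ and $n$ fresh we have
$$P_{ij}(a)P_{kl}(b)=u_{im}(1)u_{mj}(a)u_{kn}(b)u_{nl}(1).$$
By (\ref{ezero}) this vanishes if $j\neq k$. By (\ref{etriple}) it equals
$P_{il}(ab)$ if $j=k$ and $i\neq l$. It follows that for $l$ fresh
$$P_{ij}(a)P_{ji}(b)=P_{ij}(a)P_{jl}(b)P_{li}(1)=P_{il}(ab)P_{li}(1).$$
This element thus only depends on $i$ and $ab$, and we denote it by
$P_{ii}(ab)$. Factoring through fresh indices once more, the rule
$P_{ij}(a)P_{kl}(b)=\delta_{jk}P_{il}(ab)$ now holds for all indices. Hence
$\theta_{1}(a_{ij}):=P_{ij}(a)$ is a morphism of rings
$M(C)\rightarrow \Lambda$.

The same construction applies to the homomorphism $g\mapsto \psi(g)^{-1}$ with
values in $\Lambda^{op}$. It gives a morphism
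$\theta_{2} : M(C)^{op}\rightarrow \Lambda$ with
$\theta_{2}((ab)_{ik})=u_{jk}(b)u_{ij}(a)$ for distinct $i,j,k$. If $m$ and
$n$ are fresh, the products $u_{im}u_{mj}u_{nl}u_{kn}$ and
$u_{nl}u_{kn}u_{im}u_{mj}$ vanish by (\ref{ezero}). So the images of
$\theta_{1}$ and $\theta_{2}$ annihilate each other, and
$\Theta:=\theta_{1}+\theta_{2}$ is a morphism of rings on $M(\tC)$. By
(\ref{ecomm}), the homomorphisms $g\mapsto 1+\Theta(\rho(g)-1)$ and $\psi$
agree on elementary matrices, hence on $E$. \epf

\begin{thm}\label{tgroup}
Let $C$ and $D$ be additive categories with stable families, and let
$\varphi : E(C)\rightarrow E(D)$ be any isomorphism of groups. There is a
unique isomorphism of rings $\Theta : M(\tC)\rightarrow M(\tD)$ such that
$$\Theta(\rho(g)-1)=\rho(\varphi(g))-1 \qquad \forall\, g\in E(C).$$
It commutes with the anti-involutions $*$.
\end{thm}

\pf Let $g=e_{ij}(a)$ and $h=e_{kl}(b)$, with four distinct indices. Then
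$h\in N(g)$. The characterization in proposition \ref{pfar} shows that
$\varphi(N(g))=N(\varphi(g))$. Therefore $\varphi(g)-1$ and $\varphi(h)-1$
annihilate each other, and so do $\rho(\varphi(g))-1$ and
$\rho(\varphi(h))-1$.

Lemma \ref{llin} now applies to $\rho\circ\varphi$ and gives $\Theta$. It also
applies to $\rho\circ\varphi^{-1}$. That the two morphisms are inverse to each
other, unique, and compatible with $*$, is checked on the generators
$\rho(g)-1$. \epf

\section{Homology of the standard representations}

The inclusion of the additive functors into all functors
$C^{op}\rightarrow Sp$ preserves limits and colimits. We denote its left
adjoint by $L$. The Yoneda lemma gives
$$L(\Sigma^{\infty}_{+}Map(-,x))\simeq C(-,x).$$
The functors $\Sigma^{\infty}_{+}Map(-,x)$ generate the connective functors
under colimits, so $L$ preserves connectivity. For $p\in C$ we denote by
$\delta,i_{1},i_{2} : p\rightarrow p\oplus p$ the diagonal and the two
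inclusions. The following is Scorichenko's criterion \cite{dj1}, in degree one
and for spectra.

\begin{lem}\label{lsco}
Let $Z : C^{op}\rightarrow Sp$ be a functor with connective values. Assume
given homomorphisms $s_{p} : \pi_{*}Z(p)\rightarrow \pi_{*}Z(p\oplus p)$,
natural with respect to split monomorphisms, such that
$(\delta^{*}-i_{1}^{*}-i_{2}^{*})s_{p}=id$. Then $LZ\simeq 0$.
\end{lem}

\pf Set $Z'(p):=Z(p\oplus p)$, and let $Z_{1}$ be the fiber of
$$c:=\delta^{*}-i_{1}^{*}-i_{2}^{*} : Z'\longrightarrow Z.$$
Since $c$ is surjective on homotopy groups, $Z_{1}$ is connective and
$\pi_{*}Z_{1}$ is the kernel of $c$.

We claim that $Z_{1}$ again satisfies the hypothesis. The functor $Z'$ does,
with the operator $s'_{p}$ given by $s_{p\oplus p}$ followed by the exchange
of the two middle summands. The operator $r:=id-sc$ is a retraction of
$\pi_{*}Z'$ onto $\pi_{*}Z_{1}$, natural for split monomorphisms. As $\delta$,
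$i_{1}$ and $i_{2}$ are split monomorphisms, the restriction of
$r_{p\oplus p}s'_{p}$ to $\pi_{*}Z_{1}(p)$ has the required properties. This
proves the claim, and by iteration we obtain connective functors $Z_{n}$.

The transformation $c$ is natural in $Z$, and it is null for an additive
functor. The unit $Z\rightarrow LZ$ therefore factors through the cofiber
$\Sigma Z_{1}$ of $c$. Hence $LZ$ is a retract of $\Sigma LZ_{1}$, and by
induction of $\Sigma^{n}LZ_{n}$. It is thus $n$-connective for every $n$.
\epf

\begin{prop}\label{pX}
For all $a,b\in \tC$, the pairing induces an equivalence
$$H(X;W^{a}\otimes W_{b})\simeq \Sigma^{\infty}_{+}X\otimes \tC(b,a).$$
\end{prop}

\pf It is enough to prove, for $a,b,p\in C$, that the map
\begin{equation}\label{eX}
H(X;V_{p}\otimes(V^{a}\oplus V_{b}))\longrightarrow
\Sigma^{\infty}_{+}X\otimes C(p,a),
\end{equation}
given by the pairing on $V^{a}$ and by zero on $V_{b}$, is an equivalence.
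Indeed, this deals with two of the four summands of the proposition, and the
same statement for $C^{op}$ deals with the two others.

Set $M(x):=C(x,a)\oplus C(b,x)$. For an object $x$, consider the space of
pairs $(y,f)$, with $y\in X_{x}$ and $f : p\rightarrow y$. Let $K_{x}(p)$ be
the colimit over this space of the local system $M(y)$, and let
$T_{x}(p):=\Sigma^{\infty}_{+}X_{x}\otimes C(p,a)$. We describe maps between
such spectra by their effect on symbols $(y,f,m)$, where
$m=(\alpha,\beta)\in M(y)$. Each formula stands for a map of spaces together
with a map of local systems over it. We have
$$\begin{array}{ll}
ev : K_{x}(p)\rightarrow T_{x}(p), & (y,f,m)\mapsto (y,\alpha f),\\
st_{z} : K_{x}(p)\rightarrow K_{x\oplus z}(p), &
(y,f,m)\mapsto (y\oplus z,(f,0),m\oplus 0).
\end{array}$$
Taking the colimit over the objects $x_{F}$ gives a morphism
$ev : K\rightarrow T$ of contravariant functors of $p$. The functor $T$ is
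additive. As $L$ commutes with colimits, $L(ev)$ is the map (\ref{eX}). So we
have to show that the fiber $Z$ of $ev$ satisfies $LZ\simeq 0$.

By lemma \ref{lfam} $(1)$ there is, for every $x$, a well defined map
$\pi_{*}K_{x}(p)\rightarrow \pi_{*}K(p)$, and these maps are compatible with
all the $st_{z}$. The same holds for $T$. The maps
$$\begin{array}{ll}
s : K_{x}(p)\rightarrow K_{x\oplus p}(p\oplus p), &
(y,f,m)\mapsto (y\oplus p,f\oplus id,m\oplus 0),\\
\lambda : T_{x}(p)\rightarrow K_{x\oplus p}(p), &
(y,\gamma)\mapsto (y\oplus p,(0,id),0\oplus(\gamma,0))
\end{array}$$
commute with stabilization up to homotopy. They therefore induce maps on
$\pi_{*}K$ and $\pi_{*}T$. On these groups, the formulas give
$$ev\circ\lambda=id,\qquad ev\circ s=pr_{1}^{*}\circ ev,\qquad
i_{1}^{*}\circ s=id.$$
In particular $Z$ is connective, $\pi_{*}Z$ is the kernel of $ev$, and $s$
preserves this kernel. If $\iota : p'\rightarrow p'\oplus p''=p$ is a split
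monomorphism, then $(\iota\oplus\iota)^{*}s\simeq st_{p''}\,s\,\iota^{*}$. So
$s$ is natural for split monomorphisms.

It remains to compare the two maps
$$\begin{array}{l}
\delta^{*}s : (y,f,m)\mapsto (y\oplus p,(f,id),m\oplus 0),\\
i_{2}^{*}s : (y,f,m)\mapsto (y\oplus p,(0,id),m\oplus 0).
\end{array}$$
The automorphism
$\left(\begin{smallmatrix}1&-f\\0&1\end{smallmatrix}\right)$ of $y\oplus p$ is
natural in $(y,f)$ and carries $(f,id)$ to $(0,id)$. It thus defines a
homotopy between the two underlying maps of spaces. It fixes the column
$(\beta,0)$, and it transports the row $(\alpha,0)$ to $(\alpha,\alpha f)$.
Consequently
$$\delta^{*}s=i_{2}^{*}s+\lambda\circ ev.$$
On $\pi_{*}Z$ we get $(\delta^{*}-i_{1}^{*}-i_{2}^{*})s=-id$, and lemma
\ref{lsco} applies to $-s$. \epf

Passing from $X$ to $Y$ removes the factor $\Sigma^{\infty}_{+}X$.

\begin{thm}\label{thom}
For all $a,b\in \tC$, the pairing induces an equivalence
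$$H(Y;W^{a}\otimes W_{b})\simeq \tC(b,a).$$
\end{thm}

\pf Let $Q$ be the fiber of the pairing. It is a bounded below local system on
$X$, and $H(X;Q)\simeq 0$ by proposition \ref{pX}. As $Y$ is acyclic, we must
show that $H(Y;Q)\simeq 0$.

We first check that the abelian group $G/E$ acts trivially on $H_{*}(X';Q)$.
The system $Q$ is the colimit of the systems $Q_{F}$ on $X_{F}$, where $Q_{F}$
is the fiber of the pairing at level $F$. A given homology class comes from
$H_{*}(X'_{F};Q_{F})$ for some $F$, where $X'_{F}:=X'\times_{X}X_{F}$. A given
element of $G/E$ is represented by a loop in $X_{F'}$, for some $F'$ disjoint
from $F$.

Block sum with this loop is a map $X_{F}\times S^{1}\rightarrow X$, and it is
covered by a map of local systems from $pr_{1}^{*}Q_{F}$ to $Q$. It lifts to a
homotopy, compatible with the coefficients, between the map
$X'_{F}\rightarrow X'$ and its composite with the deck transformation. So the
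class is fixed.

If $H_{n}(X';Q)$ were the lowest non-zero homology group, the spectral
sequence of the covering would identify it with $H_{n}(X;Q)=0$. Thus
$H(X';Q)\simeq 0$. The same argument for the fibration
$Y\rightarrow X'\rightarrow (X')^{+}$, whose base is simply connected, gives
$H(Y;Q)\simeq 0$. \epf

\section{The Morita bimodule}

A left $M(\tC)$-module $U$ is \emph{unitary} if $U=\oplus_{i}\ep_{i}U$. The
construction $P\mapsto \oplus_{i}P(\tx_{i})$ is an equivalence between the
additive functors from $[\tC]$ to abelian groups and the unitary modules. We
write $P_{U}$ for the functor corresponding to $U$.

For a local system $M$ on $Y$, set
$$\Gamma(M)(a):=H(Y;W^{a}\otimes M).$$
This is an additive functor of $a\in \tC$. Let $M_{0}$ be the stalk of $M$ at
the base point. The identity of $\tx_{i}$ is an element of the stalk of
$W^{\tx_{i}}$, and multiplication by this element defines a map
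$$c_{i} : M_{0}\longrightarrow \Gamma(M)(\tx_{i}),$$
natural in $M$.

\begin{lem}\label{lpost}
Let $M$ be a connective local system on $Y$. Assume that each group
$U_{n}:=\pi_{n}M_{0}$ is a unitary $M(\tC)$-module, on which $\pi_{1}Y$ acts
through $E$ and $\rho$. Then there are isomorphisms of functors
$\pi_{n}\Gamma(M)\simeq P_{U_{n}}$, under which $\pi_{n}(c_{i})$ is the
projection $U_{n}\rightarrow \ep_{i}U_{n}$.
\end{lem}

\pf Extend the assignment $\tC(b,-)\mapsto W_{b}$ to a colimit preserving
functor $P\mapsto W(P)$, from additive functors $\tC\rightarrow Sp$ to local
systems. The stalk of $W(P)$ is $\oplus_{i}P(\tx_{i})$, and the fundamental
group acts on its homotopy groups through $\rho$. The pairing extends to a map
$\Gamma(W(P))\rightarrow P$, whose composite with $c_{i}$ is the projection to
$P(\tx_{i})$. This map is an equivalence for $P=\tC(b,-)$ by theorem
\ref{thom}, and hence for all $P$.

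A local system concentrated in one degree is determined by its
$\pi_{1}$-module. The $n$-th Postnikov layer of $M$ is therefore
$\Sigma^{n}W(P_{U_{n}})$, where $P_{U_{n}}$ is viewed as taking values in
Eilenberg--Mac Lane spectra. Its image under $\Gamma$ is
$\Sigma^{n}P_{U_{n}}$.

By induction $\Gamma(\tau_{<n}M)$ is concentrated in degrees $<n$. On the
other hand $\Gamma(\tau_{>n}M)$ is concentrated in degrees $>n$, because
$W^{a}$ is connective. So the two maps
$$M\longleftarrow \tau_{\geq n}M\longrightarrow \Sigma^{n}W(P_{U_{n}})$$
induce isomorphisms on $\pi_{n}\Gamma$. The last assertion follows from the
naturality of $c_{i}$. \epf

\begin{thm}\label{tmain}
Let $C$ and $D$ be additive categories with stable families $(x_{i})$ and
$(y_{j})$. Consider the following conditions.
\begin{enumerate}
\item $BGL(C)\simeq BGL(D)$.
\item $Y(C)\simeq Y(D)$.
\item There is a decomposition $C\simeq C_{1}\times C_{2}$ and an equivalence
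$D\simeq C_{1}\times C_{2}^{op}$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If the two families are both universal
or both countable, the three conditions are equivalent.
\end{thm}

\pf The space $Y$ only depends on the homotopy type of $BGL$, so $(1)$ implies
$(2)$. The implication from $(3)$ to $(1)$ is lemma \ref{lfam}.

Assume $(2)$, and identify $Y(C)$ and $Y(D)$ with a single pointed space $Y$.
By (\ref{ecenter}) we get an isomorphism $E(C)\simeq E(D)$ under $\pi_{1}Y$.
Theorem \ref{tgroup} then gives an isomorphism
$\Theta : M(\tC)\simeq M(\tD)$. For $a\in \tC$ and $b\in \tD$ we define
$$N(b,a):=H(Y;W^{a}\otimes W_{b}),$$
where $W^{a}$ comes from $C$ and $W_{b}$ comes from $D$. This is a functor on
$\tD^{op}\times \tC$, additive in each variable.

We first show that $N(-,a)$ is representable. Through $\Theta$, the system
$W_{b}$ satisfies the hypothesis of lemma \ref{lpost}. The idempotent
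$\Theta(\ep_{i})$ cuts out a summand $z_{i}$ of some $\ty_{F}$. Its inclusion
gives a map, natural in $b$,
$$\tD(b,z_{i})\longrightarrow (W_{b})_{0}
\stackrel{c_{i}}{\longrightarrow} N(b,\tx_{i}).$$
On homotopy groups, the first arrow is the inclusion of the summand
$\Theta(\ep_{i})\pi_{*}(W_{b})_{0}$. By lemma \ref{lpost}, the second is the
projection onto this summand. So $z_{i}$ represents $N(-,\tx_{i})$. Every
$a\in \tC$ is a summand of a finite sum of objects $\tx_{i}$, and therefore
there is an additive functor $f : \tC\rightarrow \tD$ with
$$N(b,a)\simeq \tD(b,f(a)).$$

The exchange of factors $\tC^{op}\simeq \tC$ interchanges the systems $W^{a}$
and $W_{a}$, and the same holds for $\tD$. The previous argument can thus be
run with the roles of $C$ and $D$ reversed, using $\Theta^{-1}$. It shows that
each $N(b,-)$ is corepresentable. In other words, $f$ has a left adjoint.

By lemma \ref{lpost}, the functor $\pi_{0}N(b,-)$ corresponds to the module
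$\pi_{0}(W_{b})_{0}$, on which $M(\tC)$ acts through $\Theta$. Hence $[f]$
sends a morphism $\alpha : \tx_{j}\rightarrow \tx_{i}$ to
$\Theta(\alpha_{ij}) : z_{j}\rightarrow z_{i}$. As $\Theta$ is bijective,
$[f]$ is fully faithful, and every $\ty_{j}$ is a summand of a finite sum of
objects $z_{i}$. Since idempotents split, $[f]$ is an equivalence. The unit
and the counit of the adjunction are then invertible in the homotopy
categories. We conclude that
$$f : C\times C^{op}\longrightarrow D\times D^{op}$$
is an equivalence of $\infty$-categories.

It remains to separate the factors. Let $C_{1}$ (resp. $C_{2}$) be the full
subcategory of those $x\in C$ such that $f(x,0)$ lies in $D$ (resp. in
$D^{op}$). Any $f(x,0)$ is the sum of an object of $D$ and an object of
$D^{op}$, and the mapping spectra between $D$ and $D^{op}$ vanish. Hence
$C\simeq C_{1}\times C_{2}$. Using $f(0,x)$ instead, we get a second
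decomposition $C\simeq C'_{1}\times C'_{2}$, and $f$ restricts to equivalences
$$C_{1}\times (C'_{1})^{op}\simeq D,\qquad
C_{2}\times (C'_{2})^{op}\simeq D^{op}.$$
The anti-involution $*$ exchanges the two ideals $M(D)$ and $M(D)^{op}$ of
$M(\tD)$, and it commutes with $\Theta$. It therefore exchanges their inverse
images in $M(\tC)$, which means that $C'_{1}=C_{2}$. This proves $(3)$. \epf

\section{Applications}

\subsection{Ring spectra}

Let $R$ be a connective associative ring spectrum. We denote by $Proj(R)$ the
additive category of summands of the modules $R^{n}$. Two such ring spectra
are \emph{Morita equivalent} if these categories are equivalent. This amounts
to saying that one of them is the endomorphism ring of a finitely generated
projective generator over the other.

\begin{cor}\label{cring}
Let $R$ and $S$ be connective ring spectra. Then $BGL(R)\simeq BGL(S)$ if and
only if $R\simeq R_{1}\times R_{2}$, with $S$ Morita equivalent to
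$R_{1}\times R_{2}^{op}$.
\end{cor}

\pf Apply theorem \ref{tmain} to $Proj(R)$ and $Proj(S)$, with the families
made of countably many copies of $R$ and of $S$. A product decomposition of
$Proj(R)$ decomposes $R=End(R)$, and duality identifies $Proj(R_{2})^{op}$
with $Proj(R_{2}^{op})$. \epf

Since $\tau_{\leq n+1}BGL(R)\simeq BGL(\tau_{\leq n}R)$, the $(n+1)$-type of
$BGL(R)$ determines $\tau_{\leq n}R$ in the same sense. For $n=0$ this is the
isomorphism theorem for stable linear groups over arbitrary rings.

\subsection{Dg-categories and schemes}

For a small dg-category $T$, let $\widehat{T}_{pe}$ be the dg-category of
perfect modules of \cite[\S 7]{to}. Its underlying $\infty$-category is stable
and idempotent complete, and so is an additive category in our sense. We let
$BGL(T)$ be the space attached to it and to its universal family. By
\cite[Thm. 4.2]{to}, the spaces $X_{F}$ are connected components of
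$Map(\mathbf{1},\widehat{T}_{pe})$. No boundedness condition on $T$ is needed.

\begin{cor}\label{cdg}
Let $T$ and $T'$ be small dg-categories over $\Q$. Then
$BGL(T)\simeq BGL(T')$ if and only if there are dg-categories $T_{1}$ and
$T_{2}$, and isomorphisms in $Ho(dg\textrm{-}Cat)$
$$\widehat{T}_{pe}\simeq T_{1}\times T_{2},\qquad
\widehat{T'}_{pe}\simeq T_{1}\times T_{2}^{op}.$$
\end{cor}

\pf By \cite{co}, dg-categories over $\Q$ up to derived Morita equivalence are
the same as modules over $Perf(\Q)$ in small idempotent complete stable
$\infty$-categories. As $H\Q\otimes H\Q\simeq H\Q$, the functor forgetting the
module structure is fully faithful. A direct factor of a stable
$\infty$-category is stable, and any equivalence between stable
$\infty$-categories is exact. The stated condition is therefore condition
$(3)$ of theorem \ref{tmain}. \epf

\begin{cor}\label{csch}
Let $Z$ and $Z'$ be smooth and proper schemes over $\Q$. Then
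$BGL(L_{parf}(Z))\simeq BGL(L_{parf}(Z'))$ if and only if some perfect complex
on $Z\times Z'$ is the kernel of an equivalence
$L_{parf}(Z)\simeq L_{parf}(Z')$.
\end{cor}

\pf The direct factors of $L_{parf}(Z)$ are given by the idempotents of
$\mathbb{HH}^{0}(Z)=\mathcal{O}(Z)$, that is by the open and closed
subschemes. Duality identifies each of them with its opposite. By corollary
\ref{cdg}, the two spaces are thus equivalent exactly when the two
dg-categories are isomorphic in $Ho(dg\textrm{-}Cat)$. By
\cite[Thm. 8.15]{to}, every morphism between them has a perfect kernel. \epf

\section{Failure in finite rank}

The examples of this section come from the standard polynomial
$$s_{2n}(t_{1},\dots,t_{2n})=\sum_{\sigma}sgn(\sigma)\,
t_{\sigma(1)}\cdots t_{\sigma(2n)}.$$
By the theorem of Amitsur and Levitzki \cite{al}, it vanishes identically on
$M_{m}(\Q)$ if and only if $m\leq n$. We use it as a Postnikov invariant.

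\begin{thm}\label{tfinite}
For every $n\geq 1$ there are connective dg-algebras $R$ and $S$ over $\Q$,
with finite dimensional homology and $H_{0}=\Q$, such that
$BGL_{m}(R)\simeq BGL_{m}(S)$ if and only if $m\leq n$. The algebra $R$ is
Morita equivalent neither to $S$ nor to $S^{op}$.
\end{thm}

\pf Let $A$ be a connective dg-algebra with $H_{0}(A)=\Q$. Let $P$ be the
tautological family of free $A$-modules on $BGL_{m}(A)$, and let
$\mathcal{E}:=P\otimes_{A}\Q$, a local system of vector spaces of dimension
$m$. The functor $P\otimes_{A}-$ induces a morphism of graded rings, natural
in $A$,
$$o : Ext^{*}_{A}(\Q,\Q)\longrightarrow
H^{*}(BGL_{m}(A);End(\mathcal{E})).$$

Suppose that $A=\Q\oplus U[d]$ is a trivial square zero extension, with $U$
finite dimensional and $d\geq 1$. Then $Ext^{*}_{A}(\Q,\Q)$ is the tensor
algebra on $U^{*}$, placed in degree $d+1$. The space $BGL_{m}(A)$ is the
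split fibration over $BGL_{m}(\Q)$ with fiber $K(M_{m}(\Q)\otimes U,d+1)$. Its
tautological class is, up to sign, the connecting map of the triangle
$\mathcal{E}\otimes U[d]\rightarrow P\rightarrow \mathcal{E}$. In other words,
it is given by the restriction of $o$ to $U^{*}$.

Now set
$$A:=\Q\oplus \Q^{2n}[1],\qquad B:=\Q\oplus \Q[4n-1].$$
Their $Ext$ algebras are free, respectively on classes
$\xi_{1},\dots,\xi_{2n}$ of degree $2$ and on one class $\eta$ of degree $4n$.
Morphisms of augmented algebras $A\rightarrow B$ are derivations. Their
homotopy classes correspond to the elements $\kappa\in Ext^{4n}_{A}(\Q,\Q)$,
by taking the image of $\eta$. Let $R_{\kappa}:=A\times_{B}\Q$ be the
corresponding homotopy fiber product. We take
$$R:=R_{s_{2n}(\xi_{1},\dots,\xi_{2n})},\qquad S:=R_{0}.$$
Both have homology $\Q$, $\Q^{2n}$ and $\Q$, in degrees $0$, $1$ and $4n-2$.

All the morphisms involved are isomorphisms on $H_{0}$, so that
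$$BGL_{m}(R_{\kappa})\simeq BGL_{m}(A)\times_{BGL_{m}(B)}BGL_{m}(\Q).$$
By the naturality of $o$, this is the fibration over $BGL_{m}(A)$ with fiber
$K(M_{m}(\Q),4n-1)$ and with twisted Postnikov invariant $o(\kappa)$. The
classes $o(\xi_{i})$ have even degree. For the algebra $R$, the class
$o(\kappa)$ is therefore the image of
$$o(\xi_{1})\cup\dots\cup o(\xi_{2n})\in
H^{4n}(BGL_{m}(A);End(\mathcal{E})^{\otimes 2n})$$
under the map of coefficients
$s_{2n} : End(\mathcal{E})^{\otimes 2n}\rightarrow End(\mathcal{E})$. If
$m\leq n$ this map is zero, and so $BGL_{m}(R)\simeq BGL_{m}(S)$.

Suppose that $m>n$. The universal cover of $BGL_{m}(A)$ is
$K(M_{m}(\Q)^{2n},2)$. Its rational cohomology is the ring of polynomial
functions of $2n$ matrices, and $o(\kappa)$ restricts to the matrix valued
function $s_{2n}$, which is not zero. The group $H^{4n-1}(-;\Q)$ of the
universal cover of $BGL_{m}(R)$ is the kernel of the corresponding
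transgression, so it has dimension less than $m^{2}$. For $S$ its dimension is
$m^{2}$. The two spaces are thus not equivalent.

Finally, since $H_{0}=\Q$, all finitely generated projective modules over $R$
and $S$ are free. A Morita equivalence between $R$ and $S$ or $S^{op}$ would
preserve the indecomposable one, and so would give $R\simeq S$ or
$R\simeq S^{op}$. The spaces $BGL_{m}$ would then be equivalent for all $m$.
\epf

\begin{rmk}
\emph{One cannot replace $BGL(T)$ in corollary \ref{cdg} by the bare homotopy
type of the whole mapping space $Map(\mathbf{1},\widehat{T}_{pe})$ either. Let
$T$ be the direct sum of countably many copies of
$L_{parf}(\mathbb{P}^{1}_{\Q})$, and let $T':=T\times L_{parf}(Spec\,\Q)$.
Each of them embeds fully faithfully in the other, so the same homotopy types
occur as components of the two mapping spaces. Apart from the component of the
zero object, each occurs countably infinitely often, because of the shifts.
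The two mapping spaces are thus equivalent. However, $L_{parf}(Spec\,\Q)$ is a
direct factor of $T'$ and not of $T$.}
\end{rmk}

\end{document}
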